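\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amscd}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\RM}{\R\Mbar}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Poin}{\mathsf{P}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
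\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{The Betti numbers of $\RM_{k,l}(r,d)$ for odd $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine the rational Betti numbers of the moduli spaces of real
  stable maps of genus 0 to a projective space of odd dimension, in
  every degree, with any number of real and conjugate marked points,
  and for both real structures on the target.
\end{abstract}

\maketitle

Let $\RM_{k,l}(r,d)$ be the moduli space of real stable maps of genus
$0$ and degree $d$ to $\P^r$, with $k$ real marked points and $l$
ordered pairs of conjugate marked points. A point of this space is a
stable map $f:C\to\P^r$ together with an antiholomorphic involution of
$C$ which covers complex conjugation and acts on the marked points in
the prescribed way. We always assume that $d>0$ or $k+2l\ge3$. Then
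$\RM_{k,l}(r,d)$ is a compact orbifold of dimension
$(r+1)d+r+k+2l-3$.

When $r$ is odd, these spaces carry the real Gromov--Witten invariants
of $\P^r$ studied in \cite{FT,GZ,W}. In this case, $\P^r$ also has a
second real structure, without real points, which we call
quaternionic. We calculate the Betti numbers of $\RM_{k,l}(r,d)$, and
of its quaternionic analogue, for all odd $r$ and all $k$, $l$ and
$d$.

Cohomology has rational coefficients throughout. Write
\begin{equation*}
  \Poin(X) = \sum_i (-t)^i \dim H^i(X) ,
\end{equation*}
use the same notation for graded vector spaces, and let $\L=t^2$. For
a series $a(t,q,x)\in\Q[t][\![q,x]\!]$ which vanishes at $q=x=0$, let
\begin{equation*}
  \Exp(a) = \exp\Bigl( a(t,q,x) + \sum_{j=2}^\infty
  \frac{a(t^j,q^j,0)}{j} \Bigr) .
\end{equation*}
This is the generating series of a graded symmetric algebra, where $q$
counts the degree of maps and $x^n/n!$ counts $n$ labelled points.

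Our formulas involve the two series $\ff,\pp\in\Q[\L][\![q,x]\!]$,
vanishing at $q=x=0$, which satisfy
\begin{equation} \label{fp}
  1+x+\ff = \frac{\Exp(\pp)}{1-q} \quad\text{and}\quad
  1+\L x+\L^2\ff = \frac{\Exp(\L\pp)}{1-q\L^{r+1}} .
\end{equation}
On eliminating $\ff$, we obtain $\L-\L^2$ times each coefficient of
$\pp$ in terms of earlier coefficients, so these equations are a
recursion. For a series $a(\L,q,x)$, put
\begin{equation*}
  a^\pm = \tfrac12 \bigl( a(\L,q^2,2x) \pm a(-\L,q^2,0) \bigr) .
\end{equation*}

\begin{main} \label{A}
  Let $r$ be odd and $k\ge1$. Then $\Poin(\RM_{k,l}(r,d))$ is the
  coefficient of $q^dx^l/l!$ in
  \begin{equation*}
    \frac{(1-t^r)(1-qt^r)^{k-1}}{1-q} \,
    \Exp\bigl( \pp^+-(k-1)\,t\,\pp^- \bigr)
    \prod_{0\le j<(k-3)/2} \bigl( 1-(k-3-2j)^2t \bigr) .
  \end{equation*}
\end{main}

When $k=0$, the domain need not have real points, and the answer
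depends on the parity of $d$. Let
\begin{equation*}
  \hh = \frac{\Exp(\pp^++t^2\pp^-)}{1-t^4} , \qquad
  \jj = \hh \Bigl( \frac{1}{1-q^2} - \frac{t^r}{1-q^2t^{2r+2}} \Bigr)
  - \frac{1-t^r}{1-t^4} \, \bigl( t^4\ff^++t^2\ff^- \bigr) .
\end{equation*}

\begin{main} \label{B}
  Let $r$ be odd. Then $\Poin(\RM_{0,l}(r,d))$ is the coefficient of
  $q^dx^l/l!$ in
  \begin{align*}
    & \hh \Bigl( \frac{q}{1-q^2} - \frac{qt^{2r+2}}{1-q^2t^{2r+2}}
    \Bigr) && \text{if $d$ is odd,} \\
    & (1+t)\,\jj - t(1-t^r)\,\ff^+ && \text{if $d$ is even.}
  \end{align*}
  For the quaternionic real structure, the first formula holds if $d$
  is odd, and the moduli space is empty if $d$ is even.
\end{main}

In particular, if $d$ is odd and $k=0$, the two real structures give
the same Betti numbers, and there is no odd cohomology. For example,
the space of real cubics in $\P^3$ has Poincar\'e polynomial
$(1+t^4)^3$. The space of real quartics in $\P^3$ has odd cohomology,
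in degrees $5$ and $11$.

The main step is to compare parametrized stable maps with
$(r+1)$-tuples of polynomials. Over $\C$, the difference between their
cohomology is accounted for by classes supported on the boundary. The
decomposition theorem, which predicts this, has no general analogue
for real points. We prove the real statement directly, using the
reflection $z\mapsto-z$ of the domain: it acts trivially on the moduli
of unparametrized maps, and it preserves the orientation of the space
of tuples because $r+1$ is even. As a result, only conjugate pairs of
nodes contribute.

This argument fails for even $r$. In that case, we determine only the
Betti numbers $b_i$ with $i\le r-2$ (Proposition \ref{even}).

\subsection*{Related work}

The Betti numbers of the complex moduli spaces, and with them the
series $\ff$, were found by Getzler and Pandharipande \cite{GP}, by
summing over trees and stratifying tuples of polynomials by their
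common roots. These spaces are described by weighted blow-ups in
\cite{MM}. Theorem \ref{complex} below is an explicit instance of the
decomposition theorem \cite{BBD}; we prove it because we need the
isomorphism itself.

On the real side, the known calculations concern degree $0$. Etingof,
Henriques, Kamnitzer and Rains \cite{EHKR} determined the cohomology
of $\Mbar_{0,k}(\R)$, and Rains \cite{Rains} treated real
De~Concini--Procesi models. Chen, Georgieva and Zinger \cite{CGZ}
treated curves with only conjugate marked points. Theorem \ref{A} uses
the Poincar\'e polynomial of \cite{EHKR}, while the case $d=0$ of
Theorem \ref{B} gives another calculation of the Betti numbers of
\cite{CGZ}. For curves with both kinds of marked points, see the graph
complex of \cite{Ceyhan} and the problems collected in \cite{Zinger}.
Reflections of components, which we use throughout, are central to the
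descriptions of $\Mbar_{0,k}(\R)$ in \cite{Devadoss,KW}.

In positive degree, real structures on the moduli spaces are studied
in \cite{Kwon}, and first Stiefel--Whitney classes in
\cite{Puignau,W}. The division of $\RM_{0,l}(r,d)$ into two halves
used in Section \ref{unpointed} is that of Farajzadeh Tehrani
\cite{FT}. We know of no earlier calculation of the Betti numbers in
positive degree, apart from elementary cases such as Grassmannians of
lines.

\section{Rooted stable maps}

Moduli spaces are regarded as orbifolds; their rational cohomology is
that of the underlying spaces. We refer to \cite{BM,FP} for
foundations. The real locus of a moduli space is the orbifold of
objects equipped with an involution. Its charts are the real parts of
deformation spaces, modulo the automorphisms commuting with the
involution. From now until Section \ref{evensection}, $r$ is odd.

Call a pair $(S,d)$, where $S$ is a finite set, stable if $d>0$ or
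$|S|\ge2$. For such a pair, let $\Mbar(S,d)$ be the space of complex
stable maps of genus $0$ and degree $d$ to $\P^r$, marked by $S$ and
by one further point, the root. Evaluation at the root is a
homogeneous fibre bundle over $\P^r$. Denote its fibre over
$o=[1:0:\dots:0]$ by $F(S,d)$, and the first Chern class of the
cotangent line at the root by $\psi$.

By \cite[Theorem 1]{Oprea}, the cohomology of $\Mbar(S,d)$ is spanned
by tautological classes. These are classes of algebraic cycles defined
over $\R$. Hence the cohomology is even, and complex conjugation acts
on $H^{2i}$ by $(-1)^i$. The quaternionic involution acts in the same
way, since linear automorphisms of $\P^r$ act trivially. The Leray
spectral sequence of the evaluation map degenerates by purity, so
$H^*(\Mbar(S,d))$ surjects onto $H^*(F(S,d))$.

\begin{definition}
  Let $\Pi(S,d)\subset H^*(\Mbar(S,d))$ be a graded complement to the
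  kernel of the surjection
  \begin{equation*}
    H^*(\Mbar(S,d)) \to \psi H^*(F(S,d)) , \qquad
    \alpha\mapsto\psi\,\alpha|_{F(S,d)} ,
  \end{equation*}
  chosen compatibly with bijections of finite sets. We raise the
  grading of $\Pi(S,d)$ by $2$.
\end{definition}

The targets $\P^r$ and $\P^1\times\P^r$ are convex. Hence the
smoothing parameters of the nodes of a stable map form part of a
coordinate system on its deformation space. By homogeneity, the same
holds on $F(S,d)$. In a real locus, a conjugate pair of nodes
contributes one complex coordinate, and interchanging the two nodes
conjugates this coordinate.

We will use Gysin maps for proper immersions $\iota:D\to X$, where $D$
parametrizes stable maps with some distinguished nodes (non-real
nodes, if $X$ is a real locus). The normal bundle is the sum of the
complex lines of smoothings of these nodes, and so is oriented. Let
$Y\subset X$ be a suborbifold on which some of the distinguished
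smoothing parameters vanish identically, while the others form part of
a coordinate system. If $\iota':D\times_XY\to Y$ is the induced
immersion, the excess intersection formula reads
\begin{equation} \label{excess}
  (\iota_*\gamma)|_Y = \iota'_*\bigl( \gamma\,e(N) \bigr) ,
\end{equation}
where $N$ is the sum of the lines belonging to the parameters which
vanish on $Y$. This also holds in equivariant cohomology.

\section{The cohomology of the graph space} \label{graph}

Let $\Sigma=\P^1$, with coordinate $z$. The graph space $G(S,d)$ is
the space of $S$-pointed stable maps of genus $0$ and bidegree $(1,d)$
to $\Sigma\times\P^r$. The domain of such a map consists of a main
component, identified with $\Sigma$, and some trees attached to it.
Let
\begin{equation*}
  Q(S,d) = \Sigma^S \times \P\bigl( H^0(\Sigma,\mathcal{O}(d)) \otimes
  \C^{r+1} \bigr) .
\end{equation*}
There is a proper morphism $\pi:G(S,d)\to Q(S,d)$, due to Givental
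\cite{Givental}; see also \cite[\S8]{FFKM}. It records the images of
the marked points in $\Sigma$, and the tuple $(f_0,\dots,f_r)$
defining the map on the main component, multiplied by a polynomial
which vanishes at the foot of each tree to order the degree of that
tree.

Given $b\in Q(S,d)$ and $y\in\Sigma$, let $S_y$ be the set of marked
points at $y$, and let $d_y$ be the multiplicity of $y$ as a common
root of the tuple. Then
\begin{equation} \label{fibre}
  \pi^{-1}(b) \cong \prod_y F(S_y,d_y) ,
\end{equation}
where the product is over those $y$ for which $(S_y,d_y)$ is stable.
For each factor, we have used a linear automorphism of $\P^r$ to move
the value at the root to $o$.

\begin{definition}
  A type of length $m\ge0$ for $(S,d)$ is a sequence
  $\lambda=((S_1,d_1),\dots,(S_m,d_m))$ of stable pairs, such that the
  $S_j$ are disjoint subsets of $S$ and $d_0=d-\sum_jd_j\ge0$.
\end{definition}

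Let $S_0$ consist of the remaining elements of $S$ together with $m$
new points, and put
\begin{equation*}
  D_\lambda = G(S_0,d_0) \times_{(\P^r)^m} \prod_{j=1}^m
  \Mbar(S_j,d_j) , \qquad Z_\lambda = Q(S_0,d_0) , \qquad
  \Pi_\lambda = \bigotimes_{j=1}^m \Pi(S_j,d_j) .
\end{equation*}
Attaching the $m$ rooted maps at the new points gives a commutative
square
\begin{equation*}
  \begin{CD}
    D_\lambda @>{\iota_\lambda}>> G(S,d) \\
    @V{\pi_\lambda}VV @VV{\pi}V \\
    Z_\lambda @>{\nu_\lambda}>> Q(S,d)
  \end{CD}
\end{equation*}
The finite map $\nu_\lambda$ places the points of $S_j$, and a common
root of multiplicity $d_j$, at the $j$th new point. For an open subset
$U\subset Q(S,d)$, form the coinvariants of the symmetric groups
\begin{equation} \label{K}
  \CK(U) = \bigoplus_{m} \Bigl( \bigoplus_{\text{$\lambda$ of length
      $m$}} H^*(\nu_\lambda^{-1}U) \otimes \Pi_\lambda
  \Bigr)_{\mathfrak{S}_m} ,
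\end{equation}
and define a map of graded vector spaces
\begin{equation} \label{Phi}
  \Phi_U : \CK(U) \to H^*(\pi^{-1}U) , \qquad
  \beta\otimes\alpha \mapsto \iota_{\lambda*}\bigl(
  \pi_\lambda^*\beta\cup\alpha \bigr) .
\end{equation}

\begin{theorem} \label{complex}
  The map $\Phi_U$ is an isomorphism, and so is its analogue with
  compact supports.
\end{theorem}

Identify coinvariants with invariants by averaging. Pullback, cup
product and the Gysin map are defined in the derived category of
sheaves, so $\Phi_U$ is induced by a morphism $\Phi$ from the
invariant part of the graded sheaf
$\bigoplus\nu_{\lambda*}\Q\otimes\Pi_\lambda$ to $R\pi_*\Q$. We must
show that each stalk $\Phi_b$ is an isomorphism. Since $\pi$ is
proper, the target of $\Phi_b$ is $H^*(\pi^{-1}(b))$.

For stable $(S,d)$, let $\Omega\subset Q(S,d)$ be the open set on
which no marked point is $\infty$, and $f_0$ does not vanish at
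$\infty$. Taking $f_0$ to be monic of degree $d$ makes $\Omega$ a
vector space, whose coordinates are the marked points and the
remaining coefficients of the $f_i$. Each $\nu_\lambda^{-1}(0)$ is a
point, so the stalk of $\Phi$ at the origin is a map
\begin{equation*}
  \phi(S,d) : \bigoplus_m \Bigl( \bigoplus_\lambda \Pi_\lambda
  \Bigr)_{\mathfrak{S}_m} \to H^*(F(S,d)) .
\end{equation*}

\begin{lemma} \label{factor}
  Under \eqref{fibre}, we have $\Phi_b=\bigotimes_y\phi(S_y,d_y)$. On
  the summand $\Pi(S,d)$ belonging to the type $((S,d))$, the map
  $\phi(S,d)$ is $\alpha\mapsto-\psi\,\alpha|_{F(S,d)}$.
\end{lemma}
\begin{proof}
  A point $b'\in\nu_\lambda^{-1}(b)$ is a distribution of the $m$
  terms of $\lambda$ among the points $y$, such that the terms placed
  at $y$ form a type for $(S_y,d_y)$. Thus the source of $\Phi_b$ is
  the tensor product of the sources of the $\phi(S_y,d_y)$. Moreover,
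  $\pi_\lambda^{-1}(b')\to\pi^{-1}(b)$ is the product of the
  corresponding maps to the spaces $F(S_y,d_y)$. The linear
  automorphisms used in \eqref{fibre} do not change the classes
  $\alpha$.

  On $\pi^{-1}(b)$, the smoothing parameters of the nodes on the main
  component vanish, and the other smoothing parameters form part of a
  coordinate system. The $j$th distinguished node, placed at $y$, lies
  on the main component exactly when $(S_j,d_j)=(S_y,d_y)$. Its line
  of smoothings then has Euler class $-\psi$, pulled back from
  $F(S_y,d_y)$. Both assertions now follow from \eqref{excess}.
\end{proof}

The affine group $\Aff$ of the $z$-line acts on $\Omega$, as do the
translations and dilations of the affine chart $\C^r\subset\P^r$
centred at $o$. These actions lift to $\pi^{-1}\Omega$. Let
$\Delta\cong\C\times\C^r$ be the orbit of the origin under the
translations of source and target. Translation gives a decomposition
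\begin{equation} \label{slice}
  \Omega \cong \Delta\times V(S,d) ,
\end{equation}
where $V(S,d)$ is the linear subspace on which $\deg f_i<d$ for $i>0$,
and the marked points and the roots of $f_0$ have sum zero. Its
dimension is $|S|+(r+1)d-1$. The pair
$(\nu_\lambda^{-1}\Omega,\nu_\lambda^{-1}\Delta)$ is the pair
$(\Omega,\Delta)$ belonging to $(S_0,d_0)$, and has the same kind of
decomposition.

Marking $\infty$ as the root, forgetting the map to $\Sigma$, and
stabilizing defines
\begin{equation*}
  \rho : \pi^{-1}\Omega \to \ev^{-1}(\C^r) \cong \C^r\times F(S,d) .
\end{equation*}

\begin{lemma} \label{local}
  Restriction to the origin identifies $\Phi_\Omega$ with
  $\phi(S,d)$, and $\rho^*$ is an isomorphism. The restriction of
  $\rho$ to $\pi^{-1}(\Omega\setminus\Delta)$ is a principal
  $\Aff$-bundle.
\end{lemma}
\begin{proof}
  Simultaneous dilation of source and target contracts $\Omega$ to the
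  origin. As $\pi$ and $\nu_\lambda$ are proper, this proves the first
  claim. The second follows, since $\rho$ restricts to the identity of
  $\pi^{-1}(0)=F(S,d)$. Finally, the main component, with $\infty$
  marked, is unstable as a map to $\P^r$ exactly over $\Delta$. Away
  from $\Delta$, a point of $\pi^{-1}\Omega$ is therefore a rooted
  stable map together with a coordinate on the component of the root,
  having its pole at the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
  By Lemma \ref{factor}, it suffices to show that each $\phi(S,d)$ is
  an isomorphism. We use induction on $|S|+d$. At a point of
  $\Omega\setminus\Delta$, all the pairs $(S_y,d_y)$ are smaller than
  $(S,d)$, so $\Phi_{\Omega\setminus\Delta}$ is an isomorphism.

  Write $F=F(S,d)$. By Lemma \ref{local} and the Gysin sequence,
  restriction from $\Omega$ identifies the even part of
  $H^*(\pi^{-1}(\Omega\setminus\Delta))$ with $H^*(F)/\psi H^*(F)$. By
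  \eqref{slice}, the space $\nu_\lambda^{-1}(\Omega\setminus\Delta)$
  is empty if $\lambda=((S,d))$, and otherwise has the homotopy type
  of a sphere of odd dimension. So restriction identifies the even
  part of $\CK(\Omega\setminus\Delta)$ with $\CK(\Omega)/\Pi(S,d)$.
  Hence $\phi(S,d)$ induces an isomorphism
  \begin{equation*}
    \CK(\Omega)/\Pi(S,d) \cong H^*(F)/\psi H^*(F) .
  \end{equation*}
  By Lemma \ref{factor}, it also maps $\Pi(S,d)$ isomorphically onto
  $\psi H^*(F)$.
\end{proof}

\begin{corollary}
  The solution of \eqref{fp} is
  \begin{equation*}
    \ff = \sum q^d\frac{x^n}{n!} \Poin(F(S,d)) , \qquad
    \pp = x + \sum q^d\frac{x^n}{n!} \Poin(\Pi(S,d)) ,
  \end{equation*}
  where the sums are over stable pairs with $S=\{1,\dots,n\}$.
\end{corollary}
\begin{proof}
  The generating series of $\CK(\Omega)$ is $\Exp(\pp)/(1-q)$: the
  denominator counts $d_0$, and the term $x$ of $\pp$ counts the
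  marked points outside $S_1,\dots,S_m$. The two unstable pairs
  contribute $1+x$, and we obtain the first equation. With compact
  supports, the generating series is
  $\L^r\Exp(\L\pp)/(1-q\L^{r+1})$, and the unstable pairs contribute
  $\L^r(1+\L x)$. Poincar\'e duality for $\pi^{-1}\Omega$ and for
  $F(S,d)$ gives
  $\Poin(H^*_c(\pi^{-1}\Omega))=\L^{r+2}\Poin(F(S,d))$. This is the
  second equation.
\end{proof}

\section{The cohomology of the real graph space}

Fix an antiholomorphic involution $\kappa$ of $\Sigma$, and either
real structure on $\P^r$. Let $S$ be a set with a free involution
$i\mapsto\bar\imath$, consisting of $l$ ordered pairs. Taking real
loci, we obtain a proper map
\begin{equation*}
  \pi : \R G(S,d) \to \R Q(S,d) .
\end{equation*}
The space $\R Q(S,d)$ is either empty, or the product of $\Sigma^l$
with a real projective space of dimension $(r+1)(d+1)-1$.

\begin{definition}
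  A real type of length $m$ for $(S,d)$ is a sequence
  $\lambda=((S_1,d_1),\dots,(S_m,d_m))$ of stable pairs, such that the
  $2m$ subsets $S_j,\bar S_j\subset S$ are disjoint and
  $d_0=d-2\sum_jd_j\ge0$.
\end{definition}

Now let $S_0$ consist of the remaining pairs of $S$ together with $m$
new pairs, and let $l_0$ be the number of pairs in $S_0$. Put
\begin{equation*}
  D_\lambda = \R G(S_0,d_0) \times_{(\P^r)^m} \prod_{j=1}^m
  \Mbar(S_j,d_j) , \qquad Z_\lambda=\R Q(S_0,d_0) .
\end{equation*}
The map $\iota_\lambda:D_\lambda\to\R G(S,d)$ attaches the $j$th
rooted map at the first point of the $j$th new pair, creating a
distinguished node, and attaches its conjugate at the second point.
The maps $\pi_\lambda$ and $\nu_\lambda$, and the space $\Pi_\lambda$,
are defined as before.

The group $W_m=(\Z/2)\wr\mathfrak{S}_m$ acts on the disjoint unions of
the $D_\lambda$ and of the $Z_\lambda$, by permuting the new pairs and
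reversing them. Reversal of the $j$th pair conjugates the $j$th rooted
map, and also reverses the orientation of the normal bundle. We
therefore let it act on the factor $\Pi(S_j,d_j)$, in shifted degree
$2i$, by $(-1)^i$ times the relabelling $S_j\to\bar S_j$. With this
action, formula \eqref{Phi} is $W_m$-invariant. For $U$ open in $\R
Q(S,d)$, define $\CK(U)$ and $\Phi_U$ by \eqref{K} and \eqref{Phi},
with real types in place of types and $W_m$ in place of
$\mathfrak{S}_m$.

The following is the principal geometric result of the paper.

\begin{theorem} \label{real}
  For every open $U\subset\R Q(S,d)$, the map $\Phi_U$ is an
  isomorphism. The same holds with compact supports, and in
  equivariant cohomology for a compact group of automorphisms of
  $(\Sigma,\kappa)$ preserving $U$.
\end{theorem}
\begin{proof}
  Again, $\Phi_U$ comes from a morphism of complexes of sheaves, and
  it suffices to examine its stalks. This covers the equivariant
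  statement too: the classes $\alpha$ are pulled back by invariant
  maps, so the morphism is defined on the finite-dimensional
  approximations to the Borel construction, where it has the same
  stalks.

  For the standard real structures on $\Sigma$ and $\P^r$, let $\R
  F(S,d)$, $\R\Omega$, $\R\Delta$ and $\R V(S,d)$ be the real loci of
  the spaces of Section \ref{graph}, and let $\phi^\R(S,d)$ be the
  stalk of $\Phi$ at the origin of $\R\Omega$. For arbitrary real
  structures, choose one point $y$ from each conjugate pair of
  non-real points of $\Sigma$. The fibre over $b$ is then
  \begin{equation*}
    \prod_{\text{$y$ real}} \R F(S_y,d_y) \times \prod_{\text{$y$
        chosen}} F(S_y,d_y) .
  \end{equation*}
  Using $W_m$, we may arrange that each distinguished node lies over a
  real point or a chosen point. The proof of Lemma \ref{factor} then
  shows that
  \begin{equation*}
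    \Phi_b = \bigotimes_{\text{$y$ real}} \phi^\R(S_y,d_y) \otimes
    \bigotimes_{\text{$y$ chosen}} \phi(S_y,d_y) .
  \end{equation*}
  (There is no excess class at a real point, since the node on the
  main component is real, hence not distinguished.) In view of Theorem
  \ref{complex}, it remains to show that $\phi^\R(S,d)$ is an
  isomorphism. By induction on $|S|+d$, we may suppose that
  $\Phi_{\Omega'}$ is an isomorphism, where
  $\Omega'=\R\Omega\setminus\R\Delta$.

  Let $\sigma$ be the reflection $z\mapsto-z$. It commutes with
  $\Phi$, since it preserves the classes $\alpha$ and acts complex
  linearly on the normal bundles. We have a commutative square
  \begin{equation*}
    \begin{CD}
      \CK(\R\Omega) @>{\Phi_{\R\Omega}}>> H^*(\pi^{-1}\R\Omega) \\
      @VVV @VVV \\
      \CK(\Omega') @>{\cong}>> H^*(\pi^{-1}\Omega')
    \end{CD}
  \end{equation*}
  Lemma \ref{local} holds for the real loci, with the same proof, so
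  the top arrow is $\phi^\R(S,d)$. We claim that both vertical arrows
  are isomorphisms onto the $\sigma$-invariants.

  For the right arrow, this follows from Lemma \ref{local}, because
  the real affine group is homotopy equivalent to its subgroup
  $\{1,\sigma\}$.

  For the left arrow, consider the action of $\sigma$ on the real
  vector space $\nu_\lambda^{-1}\R\Omega$. It multiplies the $l_0$
  complex coordinates given by the marked points by $-1$. For $1\le
  j\le d_0$, it multiplies the $r+1$ coefficients of $z^{d_0-j}$ by
  $(-1)^j$, and it fixes the leading coefficients. Since $r+1$ is
  even,
  \begin{equation} \label{orient}
    \text{$\sigma$ preserves the orientation of
      $\nu_\lambda^{-1}\R\Omega$.}
  \end{equation}
  But $\sigma$ reverses the orientation of
  $\nu_\lambda^{-1}\R\Delta\cong\R\times\R^r$. By \eqref{slice}, it
  has determinant $-1$ on $\R V(S_0,d_0)$, and so acts by $-1$ on the
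  reduced cohomology of
  $\nu_\lambda^{-1}\Omega'\simeq\R V(S_0,d_0)\setminus\{0\}$. Thus
  \begin{equation*}
    H^*(\nu_\lambda^{-1}\Omega')^\sigma = \Q =
    H^*(\nu_\lambda^{-1}\R\Omega) ,
  \end{equation*}
  which proves the claim and the theorem.
\end{proof}

To extract Betti numbers from this theorem, we use the following
count.

\begin{lemma} \label{count}
  Let $H=H^+\oplus H^-$ be a finite-dimensional graded vector space
  with an involution, and let $W_m$ act on $H^{\otimes l_0}$ through
  the $m$ new pairs. For fixed $d_0$, the generating series, with
  weights $q^dx^l/l!$, of the spaces
  $\bigoplus_m(\bigoplus_\lambda H^{\otimes
    l_0}\otimes\Pi_\lambda)_{W_m}$ is
  \begin{equation*}
    q^{d_0} \Exp\bigl( \Poin(H^+)\,\pp^+ + \Poin(H^-)\,\pp^- \bigr) .
  \end{equation*}
\end{lemma}
\begin{proof}
  First take coinvariants of $(\Z/2)^m$. A term of $\lambda$ of degree
  $e$ contributes $2e$ to $d$. If it involves $n>0$ given pairs, then
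  reversal acts freely on the $2^n$ choices of $S_j$, leaving
  $2^{n-1}$ copies of $H\otimes\Pi(S_j,e)$. If $n=0$, we are left with
  the invariants of $H\otimes\Pi(\emptyset,e)$. A pair of $S$ which
  remains in $S_0$ contributes $H$. These contributions add up to the
  argument of $\Exp$, and the coinvariants of $\mathfrak{S}_m$ form
  the graded symmetric algebra on them.
\end{proof}

\section{Maps with real marked points}

In this section, $k\ge1$, the real structures are standard, and
$M=\RM_{k,l}(r,d)$. Let $A=(a_1,\dots,a_k)$ be distinct real points of
$\Sigma$, with $a_k=\infty$. Let $U_A\subset\R Q(S,d)$ be the open set
on which no $a_j$ is a marked point or a common root of the tuple, and
let $G_A=\pi^{-1}U_A$. Put $B=\Mbar_{0,k}(\R)$ if $k\ge3$, and let $B$
be a point otherwise.

\begin{theorem} \label{product}
  There is an isomorphism of graded vector spaces $H^*(M)\cong
  H^*(B)\otimes H^*(G_A)$.
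\end{theorem}

We begin by calculating the second factor. We have
\begin{equation*}
  \nu_\lambda^{-1}U_A = (\Sigma\setminus A)^{l_0}\times N_A(d_0) ,
\end{equation*}
where $N_A(e)$ is the space of real tuples of degree $e$, up to scale,
with no common root in $A$. The cohomology of $\Sigma\setminus A$ has
basis $1,\xi_1,\dots,\xi_{k-1}$, where $\xi_j$ is pulled back from the
unit circle by the cross-ratio $(z-a_j)/(\bar z-a_j)$. Conjugation
changes the sign of $\xi_j$. Let $\theta_j\in H^r(N_A(e))$ be the
pullback of the generator of $H^r(\R\P^r)$ by evaluation at $a_j$.

\begin{lemma} \label{arrangement}
  The cohomology of the fibre of $\ev_\infty:N_A(e)\to\R\P^r$ has as a
  basis the products of at most $e$ distinct classes among
  $\theta_1,\dots,\theta_{k-1}$. These products, and their multiples
  by $\theta_k$, form a basis of $H^*(N_A(e))$.
\end{lemma}
\begin{proof}
  The fibre over $o$ is the affine space of tuples with leading
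  coefficient $(1,0,\dots,0)$, with the subspaces $\{f(a_j)=0\}$,
  $j<k$, removed. The claim is clear if $e=0$ or $k=1$. Otherwise,
  division by $z-a_1$ identifies the subspace $\{f(a_1)=0\}$, which
  has codimension $r+1$, with the affine space of tuples of degree
  $e-1$. Consider the Gysin sequence for its removal from the
  complement of the other subspaces. The residue of $\theta_1$ times a
  product of other $\theta_j$ is a non-zero multiple of that product.
  By induction on $k$, the residue map is onto, and the first
  assertion follows. The second is the Leray--Hirsch theorem.
\end{proof}

Theorem \ref{real} and Lemma \ref{count} now give
\begin{equation} \label{GA}
  \sum_{d,l} q^d\frac{x^l}{l!}\Poin(G_A) =
  \frac{(1-t^r)(1-qt^r)^{k-1}}{1-q} \, \Exp\bigl(
  \pp^+-(k-1)\,t\,\pp^- \bigr) .
\end{equation}
By \cite{EHKR}, $\Poin(B)=\prod_{0\le j<(k-3)/2}(1-(k-3-2j)^2t)$. Thus
Theorem \ref{A} follows from Theorem \ref{product}, to which we devote
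the rest of this section.

\begin{lemma} \label{flip}
  Let $A=(0,\infty)$ and $(l,d)\ne(0,0)$, and let $G_A^o$ be the fibre
  of $\ev_\infty:G_A\to\R\P^r$ over $o$. Then $\sigma$ acts trivially
  on $H^*_c(G^o_A/\R_{>0})$, where $\R_{>0}$ acts by dilations of
  $\Sigma$.
\end{lemma}
\begin{proof}
  Let $U=U_A\cap\R\Omega$. By Lemma \ref{arrangement},
  $H^*(\nu_\lambda^{-1}U)$ is generated by classes pulled back by the
  maps $z_i/\bar z_i$ and $\ev_0$, which are $\sigma$-invariant. By
  \eqref{orient} and Poincar\'e duality, $\sigma$ also acts trivially
  on $H^*_c(\nu_\lambda^{-1}U)$. By Theorem \ref{real}, it acts
  trivially on $H^*_c(\pi^{-1}U)$. Finally, $\pi^{-1}U$ is a principal
  $(\R^r\times\R_{>0})$-bundle over the orbifold $G^o_A/\R_{>0}$, and
  $\sigma$ commutes with the structure group.
\end{proof}

Suppose that $k\ge2$. The \emph{spine} of a map in $M$ is the smallest
connected subcurve of its domain containing the real marked points.
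The real locus of each component of the spine is a circle. Call such a
component bivalent if it contains exactly two points which are real
marked points or nodes of the spine. The forgetful map $p:M\to B$
contracts the bivalent components, and all components outside the
spine.

Let $\wt M$ be the space of maps in $M$ together with an orientation
of the circle in each component of the spine. At a node of the spine,
the two orientations fit together for exactly one sign of the
smoothing parameter; call this sign positive. The closed orthants on
which these parameters are non-negative are charts for $\wt M$. They
make $\wt M$ a compact orbifold with corners, whose interior consists
of the maps with irreducible spine. Define $\wt B$ in the same way if
$k\ge3$, and let $\wt B=B$ if $k=2$. Then $p$ lifts to $\wt p:\wt
M\to\wt B$.

\begin{lemma} \label{forget}
  If $\wt b\in\wt B$ lies over $b\in B$, then $H^*(p^{-1}(b))\to
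  H^*(\wt p^{\,-1}(\wt b))$ is an isomorphism.
\end{lemma}
\begin{proof}
  Stratify $p^{-1}(b)$ by the dual tree of the spine, with each vertex
  $v$ labelled by the degree and the conjugate marked points carried
  by its component and by the subcurves outside the spine attached to
  it. These trees have no automorphisms. Let $Y$ be a stratum, and let
  $\wt Y$ be its inverse image in $\wt p^{\,-1}(\wt b)$. Then $Y=\wt
  Y/\Gamma$, where the finite group $\Gamma$ reverses the orientations
  of the bivalent components. By the exact sequences of the
  stratification, it is enough to show that $\Gamma$ acts trivially on
  $H^*_c(\wt Y)$.

  The space $\wt Y$ is a fibre product, over one copy of $\R\P^r$ for
  each edge, of spaces $Y_v$. If $v$ is bivalent, then
  $Y_v=G_{(0,\infty)}/\R_{>0}$, and the corresponding generator of
  $\Gamma$ acts on it by $\sigma$. Otherwise, $Y_v=G_{A(v)}$, where
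  $A(v)$ is determined by $b$. In both cases, we take $\infty$ to be
  the point leading to the $k$th real marked point.

  The map $\ev_\infty:Y_v\to\R\P^r$ is a homogeneous bundle for the
  group $\SO(r+1)/\{\pm1\}$, whose isotropy group $\SO(r)$ is
  connected. Hence the sheaves $R^i(\ev_\infty)_!\Q$ are constant.
  Adding the vertices one at a time, starting from the $k$th real
  marked point, exhibits $\wt Y$ as a tower of pullbacks of these
  bundles. By Lemma \ref{flip} and induction, $\Gamma$ acts trivially
  on the $E_2$-term of each Leray spectral sequence with compact
  supports. Since $\Gamma$ is finite, it acts trivially on $H^*_c(\wt
  Y)$.
\end{proof}

\begin{lemma} \label{acyclic}
  If classes in $H^*(\wt M)$ restrict to a basis of the cohomology of
  one fibre of $\wt p$, they do so for every fibre over the same
  connected component of $\wt B$.
\end{lemma}
\begin{proof}
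  In suitable charts, the smoothing parameter of a node of the
  stabilized curve is the product $s_1\cdots s_n$ of the parameters of
  the chain of nodes of the spine contracted to it. The remaining
  coordinates on $B$ pull back to further coordinates on $M$. The map
  \begin{equation*}
    \R_{\ge0}^n \to \R_{\ge0}\times\R^{n-1} , \qquad
    (s_1,\dots,s_n) \mapsto (s_1\cdots s_n,s_2-s_1,\dots,s_n-s_1) ,
  \end{equation*}
  is a homeomorphism. So on each chart, $\wt p$ is topologically the
  projection from a product with a manifold with corners.

  It follows that the pullback of $\wt p$ along a path $[0,1]\to\wt B$
  has no vanishing cycles, from either side, at any point; this
  property passes from the charts to their finite quotients. As the
  pullback is proper, restriction from its total space to any fibre is
  an isomorphism on cohomology, by the non-characteristic deformation
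  lemma \cite[Proposition 2.7.2]{KS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
  If $k=1$, then $\rho:G_A\to M$ is a map of bundles over $\R\P^r$. It
  is an isomorphism on the cohomology of the fibres, by the real form
  of Lemma \ref{local}. If $k=2$, then $H^*(M)\cong H^*(\wt M)$ by
  Lemma \ref{forget}, and the interior of $\wt M$ is $G_A/\R_{>0}$.

  Let $k\ge3$. For each real type $\lambda$, we have a gluing map
  \begin{equation*}
    \iota^M_\lambda : \RM_{k,l_0}(r,d_0) \times_{(\P^r)^m}
    \prod_{j=1}^m \Mbar(S_j,d_j) \to M .
  \end{equation*}
  Marking the points of $A$ embeds $G_A$ in $M$. This embedding is
  transverse to $\iota^M_\lambda$, and pulls it back to
  $\iota_\lambda$. The classes $\theta_j$ are defined on
  $\RM_{k,l_0}(r,d_0)$ by evaluation. The classes $\xi_j$ belonging to
  a pair of marked points are defined there too, by the cross-ratio of
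  that pair with the $j$th and $k$th real marked points.

  The monomial bases above identify $\CK(U_A)$ with a vector space
  which does not depend on $A$. Choose a basis of this space
  represented by elements $\beta\otimes\alpha$, where $\beta$ is a
  monomial. By Theorem \ref{real}, the classes
  $\iota^M_{\lambda*}(\beta\cup\alpha)\in H^*(M)$ restrict to a basis
  of $H^*(G_A)$ for every $A$.

  The fibre of $\wt p$ over an interior point of $\wt B$ is an
  orbifold with corners, with interior $G_A$ for some $A$. So our
  classes restrict to a basis on this fibre. By Lemma \ref{acyclic},
  they do so on every fibre of $\wt p$, and by Lemma \ref{forget}, on
  every fibre of $p$. Since $p$ is proper, they define an isomorphism
  $\Q_B\otimes H^*(G_A)\to Rp_*\Q$, and the theorem follows.
\end{proof}

\section{Maps without real marked points} \label{unpointed}

Let $M=\RM_{0,l}(r,d)$, or its quaternionic analogue. The real locus
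of a real nodal curve of genus $0$ is a tree of circles, a single node
with conjugate branches, or empty. Let $M^\tau$ be the closed subset
of $M$ where the domain has at least one real point, and $M^\eta$ the
closed subset where it has at most one. Put $E=M^\tau\cap M^\eta$.

Consider the involutions $\tau(z)=1/\bar z$ and $\eta(z)=-1/\bar z$ of
$\Sigma$. Both commute with the group $K\cong\mathrm{O}(2)$ generated
by the circle $T$ of rotations and by $w(z)=1/z$. We have
$H^*(BT)=\Q[\hbar]$, where $\hbar$ is the weight of the tangent line
at $0$ and $w\hbar=-\hbar$. For any $K$-space, $H^*_K=(H^*_T)^w$. For
$\kappa\in\{\tau,\eta\}$, denote the real graph space by $G^\kappa$.

\begin{proposition} \label{quotient}
  Stabilization defines a surjection $G^\kappa/K\to M^\kappa$, which
  is an isomorphism on cohomology.
\end{proposition}
\begin{proof}
  By the Vietoris--Begle theorem, it suffices to show that the fibres
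  have the cohomology of a point. Let $u\in M^\kappa$ have domain $C$.
  The fibre over $u$ is the quotient of $Y/K$ by the finite group
  $\Aut(u)$, where $Y$ is the compact space of points of $G^\kappa$
  with an identification of their stabilization with $u$. Note that if
  the main component is contracted, its image is a real point of $C$.

  If $C$ has no real point, then the main component is identified with
  the unique real component of $C$. Thus $Y\cong\SO(3)$ and
  $Y/K\cong\R\P^2$.

  If $u\in E$, the main component is contracted to the real node. The
  two halves of $C$ lie over points $y$ and $\kappa(y)$ of $\Sigma$,
  which may coincide. Thus $Y\cong\Sigma$, and $Y/K$ is an interval.

  Otherwise, $\kappa=\tau$. Let $C_0$ be the union of the real
  components of $C$; its quotient $C_1$ by the involution is a tree of
  discs. The fibre of the domain over $0\in\Sigma$ is sent to a single
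  point by stabilization followed by the retraction $C\to C_0$. This
  defines a continuous map $Y/K\to C_1$. Over a non-real point, the
  main component is not contracted, and its parametrization is
  determined up to $K$. Over a smooth real point, the main component
  is contracted, and is attached to $C$ at a real point of $\Sigma$,
  which is again unique up to $K$. Over a real node, the two sides of
  the node lie over two real points of $\Sigma$, which may coincide,
  and the fibre is the interval $(S^1\times S^1)/K$. Hence
  $H^*(Y/K)\cong H^*(C_1)=\Q$.
\end{proof}

A point of $G^\kappa$ has infinite isotropy in $K$ exactly when the
map to $\P^r$ is constant on the main component, and the only special
points of this component are $0$ and $\infty$. These points form the
$T$-fixed locus, which for both values of $\kappa$ is the double cover
$\wt E$ of $E$ given by a choice of branch at the real node. Since the
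action is almost free elsewhere, Proposition \ref{quotient} gives
$H^*(M^\kappa,E)\cong H^*_K(G^\kappa,\wt E)$. We obtain a long exact
sequence
\begin{equation} \label{MV}
  \dots \to H^i(M^\kappa) \to H^i_K(G^\kappa)\oplus H^i(E) \to
  H^i_K(\wt E) \to \cdots .
\end{equation}

The antilinear map which defines the real structure on tuples of
degree $d$ has square $\pm1$, and $G^\kappa$ is empty unless the sign
is positive. The involution $\eta$ contributes a factor $(-1)^d$, and
the quaternionic structure a factor $-1$. So the non-empty cases are
\begin{itemize}
\item $d$ odd, with either $\kappa=\tau$ and the standard structure,
  or $\kappa=\eta$ and the quaternionic one;
\item $d$ even, with the standard structure and either value of
  $\kappa$.
\end{itemize}

\begin{lemma} \label{equivariant}
  In these cases, $\Poin(H^*_K(G^\kappa))$ is the coefficient of
  $q^dx^l/l!$ in
  \begin{equation*}
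    \hh \Bigl( \frac{q}{1-q^2} - \frac{qt^{2r+2}}{1-q^2t^{2r+2}} \Bigr)
    + \hh \Bigl( \frac{1}{1-q^2} - \frac{t^r}{1-q^2t^{2r+2}} \Bigr) .
  \end{equation*}
  If $d$ is even, then $H^*_T(G^\kappa)$ is a free
  $\Q[\hbar]$-module.
\end{lemma}
\begin{proof}
  We have $Z_\lambda=\Sigma^{l_0}\times\R\P^{n-1}$, where
  $n=(r+1)(d_0+1)$ is even. Let $\omega\in H^2_K(\Sigma)$ be the Euler
  class of the tangent bundle, so that $\kappa^*\omega=-\omega$. By
  the Leray--Hirsch theorem,
  \begin{equation*}
    H^*_K(Z_\lambda) = \langle1,\omega\rangle^{\otimes l_0} \otimes
    H^*_K(\R\P^{n-1}) ,
  \end{equation*}
  and similarly for $T$. The weights of (the double cover of) $T$ on
  the complexification of $\R^n$ are $j-d_0/2$, $0\le j\le d_0$, each
  with multiplicity $r+1$.

  If $d_0$ is odd, no weight vanishes, so
  $H^*_T(\R\P^{n-1})=\Q[\hbar]/(\hbar^{n/2})$. Since $4$ divides $n$,
  the $w$-invariants have Poincar\'e polynomial $(1-t^n)/(1-t^4)$.

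  If $d_0$ is even, the Euler class of $\R^n$ vanishes, so
  $H^*_T(\R\P^{n-1})$ is free over $\Q[\hbar]$ on generators of
  degrees $0$ and $n-1$. Both are $w$-invariant, because $\R^n$ is the
  sum of an even number $r+1$ of copies of one real representation of
  $K$. The invariants have Poincar\'e series $(1-t^{n-1})/(1-t^4)$.

  Since $d_0\equiv d$ modulo $2$, the lemma follows from Theorem
  \ref{real} and Lemma \ref{count}.
\end{proof}

Suppose that $d$ is even. Recording the tree attached at $0$ gives
\begin{equation} \label{E}
  \wt E = \bigsqcup_R \wt E_R , \qquad
  \wt E_R = \ev^{-1}(\R\P^r) \subset \Mbar(R,d/2) ,
\end{equation}
where $R$ runs over the $2^l$ subsets of $S$ containing one element of
each pair. The element $w$ acts by complex conjugation.

\begin{lemma} \label{image}
  If $d$ is even, the restriction map $H^*_K(G^\kappa)\to H^*_K(\wt
  E)$ is injective. Its image $I$ does not depend on $\kappa$, and
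  $I+H^*(E)=H^*_K(\wt E)$.
\end{lemma}
\begin{proof}
  We may prove the first two assertions for $T$, and then take
  $w$-invariants. Injectivity follows from Lemma \ref{equivariant} and
  the localization theorem.

  By Theorem \ref{real}, the image is spanned by the restrictions of
  the classes $\iota_{\lambda*}(\pi_\lambda^*\beta\cup\alpha)$, which
  we calculate by \eqref{excess}. A point of $\iota_\lambda^{-1}(\wt
  E)$ consists of a tree at $0$, its conjugate at $\infty$, and a
  choice of $m$ distinguished nodes. This space does not depend on
  $\kappa$. Neither do its map to $\wt E$, the classes $\alpha$, the
  $T$-equivariant lines of smoothings of the distinguished nodes, or
  its map to the fixed locus
  \begin{equation*}
    Z_\lambda^T = \{0,\infty\}^{l_0}\times\R\P^r .
  \end{equation*}
  The class $\beta$ enters only through its restriction to
  $Z_\lambda^T$. The real representations $\R^n$ belonging to $\tau$
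  and $\eta$ have the same weights, so there is a $T$-equivariant
  homeomorphism between the two spaces $Z_\lambda$ which is the
  identity on $Z_\lambda^T$. Hence the possible restrictions of
  $\beta$ are the same for $\tau$ and $\eta$.

  For the last assertion, take $\lambda=((R,d/2))$, so that
  $D_\lambda=\Sigma\times\wt E_R$ and $\iota_\lambda^{-1}(\wt
  E)=\{0,\infty\}\times\wt E_R$. For $\gamma\in H^*(\wt E_R)$ and
  $j\ge0$, formula \eqref{excess} gives
  \begin{equation*}
    \iota_{\lambda*}(\omega^j\gamma)|_{\wt E} = (1+w) \bigl(
    \hbar^j(\hbar-\psi)\gamma \bigr) .
  \end{equation*}
  The classes $\hbar^j(\hbar-\psi)\gamma$, together with $H^*(\wt E)$,
  span $H^*_T(\wt E)=H^*(\wt E)[\hbar]$. Applying $1+w$ completes the
  proof.
\end{proof}

\begin{corollary} \label{halves}
  If $d$ is even, restriction to $E$ identifies both $H^*(M^\tau)$ and
  $H^*(M^\eta)$ with the same subring $J=I\cap H^*(E)$ of $H^*(E)$.
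  There are exact sequences
  \begin{equation*}
    0 \to H^{i-1}(E)/J^{i-1} \to H^i(M) \to J^i \to 0 .
  \end{equation*}
\end{corollary}
\begin{proof}
  By Lemma \ref{image}, the sequence \eqref{MV} breaks into short
  exact sequences, which proves the first statement. The second
  follows from the Mayer--Vietoris sequence of $M=M^\tau\cup M^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
  By Proposition \ref{quotient}, $M^\kappa$ is empty when $G^\kappa$
  is. This settles the quaternionic case with $d$ even. If $d$ is odd,
  then $E$ is empty and $M=M^\kappa$ for one value of $\kappa$. Hence
  $H^*(M)\cong H^*_K(G^\kappa)$, and Lemma \ref{equivariant} gives the
  formula.

  Let $d$ be even, with the standard real structure. By the
  Leray--Hirsch theorem,
  \begin{equation*}
    H^*(\wt E_R)\cong H^*(\R\P^r)\otimes H^*(F(R,d/2)) .
  \end{equation*}
  The second factor is represented by classes on $\Mbar(R,d/2)$. So
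  $w$ acts trivially on the first factor, and in degree $2i$ of the
  second by $(-1)^i$ times the relabelling $R\to\bar R$. By \eqref{E},
  the eigenspaces of $w$ on $H^*(\wt E)$ have generating series
  $(1-t^r)\ff^\pm$. The generating series of $H^*(E)$ and $H^*_K(\wt
  E)$ are therefore
  \begin{equation*}
    (1-t^r)\ff^+ \quad\text{and}\quad
    \frac{1-t^r}{1-t^4} \, \bigl( \ff^++t^2\ff^- \bigr) .
  \end{equation*}
  By Lemmas \ref{equivariant} and \ref{image},
  $\Poin(J)=\Poin(I)+\Poin(E)-\Poin(H^*_K(\wt E))$ is the coefficient
  of $q^dx^l/l!$ in $\jj$. By Corollary \ref{halves},
  $\Poin(M)=(1+t)\Poin(J)-t\Poin(E)$.
\end{proof}

\section{Projective spaces of even dimension} \label{evensection}

For even $r$, statement \eqref{orient} is false, and so is Theorem
\ref{real}: the fibre $\R\P^{r-1}$ of $\pi$ over a simple real common
root then has odd cohomology. We do not have a formula for all the
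Betti numbers in this case. Those of low degree are given by Theorems
\ref{A} and \ref{B}, by way of the following comparison.

\begin{proposition} \label{even}
  For $i\le r-2$, we have $H^i(\RM_{k,l}(r,d))\cong
  H^i(\RM_{k,l}(r+1,d))$.
\end{proposition}
\begin{proof}
  Choose a real point $y\in\P^{r+1}\setminus\P^r$. The complex stable
  maps passing through $y$ form the image of a fibre of the evaluation
  map on the universal curve, and so have codimension at least $r$.
  The real ones therefore have real codimension at least $r$, and
  their removal does not change $H^i$ for $i\le r-2$. Projection from
  $y$ makes the complement a vector bundle over $\RM_{k,l}(r,d)$, with
  fibre the real part of $H^0(C,f^*\mathcal{O}(1))$.
\end{proof}

\appendix

\section{Calculation of $\Poin(\RM_{0,0}(r,d))$ in low degree}

Set $x=0$, and write $\pp=\sum q^d\pp_d$ and $\ff=\sum q^d\ff_d$. From
\eqref{fp}, we find $\pp_1=\L+\dots+\L^{r-1}$ and $\ff_1=1+\pp_1$.
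With $r=2s-1$ and $[n]=(1-t^{4n})/(1-t^4)$, Theorem \ref{B} gives
\begin{equation*}
  \Poin(\RM_{0,0}(r,d)) =
  \begin{cases}
    [s] , & d=1 , \\
    (1+t^{r+1})\,[s] , & d=2 , \\
    [2s]+2t^4\,[s-1]\,[s] , & d=3 .
  \end{cases}
\end{equation*}
The first of these is the Poincar\'e polynomial of the Grassmannian of
planes in $\R^{r+1}$.

For $r=3$, the next step of the recursion gives
\begin{align*}
  \pp_2 &= \L+2\L^2+3\L^3+3\L^4+2\L^5+\L^6 , \\
  \ff_2 &= 1+2\L+4\L^2+4\L^3+4\L^4+2\L^5+\L^6 .
\end{align*}
For quartics in $\P^3$, we obtain
\begin{align*}
  \Poin(E) &= (1-t^3)(1+4t^4+4t^8+t^{12}) , \\
  \Poin(M^\tau) = \Poin(M^\eta) &= 1+3t^4+4t^8-t^{11}+t^{12} .
\end{align*}
The following table lists $\Poin(\RM_{0,0}(r,d))$ for $d\le5$. Each
entry satisfies Poincar\'e duality, which was not used in the proof.
\begin{equation*}
  \begin{array}{|c|l|l|} \hline
    d & r=1 & r=3 \\ \hline
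    1 & 1 & 1+t^4 \\
    2 & 1+t^2 & 1+2t^4+t^8 \\
    3 & 1+t^4 & 1+3t^4+3t^8+t^{12} \\
    4 & 1+t^2+t^4+t^6 & 1+4t^4-t^5+8t^8-t^{11}+4t^{12}+t^{16} \\
    5 & 1+3t^4+t^8 & 1+6t^4+15t^8+15t^{12}+6t^{16}+t^{20} \\ \hline
  \end{array}
\end{equation*}

As a further check, take $d=0$ and $l=4$. After division by
$\Poin(\R\P^r)=1-t^r$, we find $1+20\L+7\L^2$ for $\Poin(J)$ and
$8(1+5\L+\L^2)$ for $\Poin(E)$. The resulting Betti numbers
$(1,7,20,20,7,1)$ agree with \cite[Table 1]{CGZ}.

\end{document}
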